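\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\wto}{\rightharpoonup_{\mathrm{w*}}}
\newcommand{\wcl}[1]{\overline{#1}^{\,\mathrm{w*}}}
\newcommand{\qede}{\hspace*{\fill}$\Diamond$}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rec}{rec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A short proof of the structure formula for maximally
monotone operators with points of continuity}
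\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Borwein and Yao showed how a maximally monotone operator on a Banach space,
whose domain has nonempty interior, is recovered from its values on a dense
subset of that interior. We derive their formula from one local inequality
and a separation in $X\times\RR$. The proof assumes no earlier result about
monotone operators. It also yields property (Q), their second structure
theorem, and a version of the formula for selections.
\end{abstract}

\section{Introduction}

In what follows $X$ is a real Banach space, $X^*$ is its dual, and
$\scal{\cdot}{\cdot}$ is the pairing. We write $B_X$ for the closed unit ball
and put $B_r(x):=x+rB_X$. The symbols $\inte$, $\conv$ and
$\overline{\,\cdot\,}$ stand for interior, convex hull and norm closure, while
$\wcl{F}$ is the weak$^*$ closure of $F\subseteq X^*$. Norm and weak$^*$
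convergence are written $\to$ and $\wto$. The \emph{normal cone} to
$C\subseteq X$ at $x\in C$ is
\[
N_C(x):=\{v^*\in X^*\mid \scal{c-x}{v^*}\le0,\ \forall c\in C\},
\]
and it is empty when $x\notin C$.

An operator $A\colon X\To X^*$ has \emph{graph}
$\gra A:=\{(x,x^*)\mid x^*\in Ax\}$ and \emph{domain}
$\dom A:=\{x\mid Ax\ne\varnothing\}$. It is \emph{monotone} when
$\scal{x-a}{x^*-a^*}\ge0$ for all $(x,x^*),(a,a^*)\in\gra A$, and
\emph{maximally monotone} when, in addition, no monotone operator has a
strictly larger graph. Given $S\subseteq\dom A$, let $A_S$ be the operator
whose graph is the norm $\times$ weak$^*$ closure of
$\gra A\cap(S\times X^*)$. We also set
\[
\rec A(x):=\{v^*\in X^*\mid \exists\, t_n\to0^+,\ (a_n,a_n^*)\in\gra A
\text{ with } a_n\to x,\ t_na_n^*\wto v^*\}.
\]
(The definition in \cite{BY} has the misprint $t_na_n$ for $t_na_n^*$.)

The main result of Borwein and Yao \cite[Theorem~4.7]{BY} states that if $A$
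is maximally monotone and $S$ is a dense subset of
$\inte\dom A\ne\varnothing$, then
\begin{equation}\label{e:main}
Ax=N_{\overline{\dom A}}(x)+\wcl{\conv A_S(x)}
=\rec A(x)+\wcl{\conv A_S(x)},\quad\forall x\in X.
\end{equation}
For subdifferentials, formulas of this kind go back to Rockafellar
\cite[Theorem~25.6]{Rock70}; see also \cite[Theorem~4.5]{BBC}. Nguyen and
Khanh \cite[Corollary~4.1]{NK} gave a version for selections in reflexive
spaces. Related formulas, which need no interior point but use all nearby
points and restrict the space and the operator, appear in \cite{TNH}.

The proofs in \cite{BY} and \cite{NK} follow a common plan. They bound $A$
along segments, compute the support function of $Ax$ with the help of the
tangent cone, identify $Ax$ with the \emph{closure} of a sum, and then remove
the closure by a further boundedness argument. We instead decompose one element
of $Ax$ at a time. A separation in $X\times\RR$ produces the two summands
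directly, so neither the tangent cone nor the closure of a sum appears. All the
boundedness that is still needed comes from a single inequality.

Section~\ref{s:pre} lists the tools from functional analysis that we use.
Section~\ref{s:loc} contains the inequality and two quick consequences.
Formula \eqref{e:main} is proved in Section~\ref{s:main}
(Theorem~\ref{t:main}), and Section~\ref{s:app} gives two applications of the
method.

\section{Preliminary results}\label{s:pre}

Only the following textbook results will be quoted without proof.

\begin{fact}[Banach--Alaoglu]\label{f:BA}
\emph{(See \cite[Theorem~3.15]{Rudin}.)}
Every bounded sequence in $X^*$ has a weak$^*$ convergent subnet.
\end{fact}

\begin{fact}[Consequences of Baire's theorem]\label{f:Baire}
\emph{(See \cite[Proposition~2.3]{Phelps} and \cite[Corollary~2.6.10]{Megg}.)}
\begin{enumerate}
\item[\rm(i)] A lower semicontinuous convex function
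$f\colon X\to\left]-\infty,+\infty\right]$ is continuous on the interior of
the set where it is finite.
\item[\rm(ii)] Weak$^*$ convergent sequences in $X^*$ are bounded.
\end{enumerate}
\end{fact}

\begin{fact}[Hahn--Banach]\label{f:HB}
\emph{(See \cite[Theorems~3.2 and~3.4]{Rudin}.)}
\begin{enumerate}
\item[\rm(i)] Every sublinear $q\colon X\to\RR$ majorizes a linear functional.
\item[\rm(ii)] If $E$ and $V$ are disjoint nonempty convex sets in a normed
space and $V$ is open, then some continuous linear functional $\ell$ satisfies
$\sup\ell(E)<\ell(v)$ for all $v\in V$.
\item[\rm(iii)] If $\varnothing\ne F\subseteq X^*$ and
$\scal{h}{y^*}\le\sup\scal{h}{F}$ for all $h\in X$, then
$y^*\in\wcl{\conv F}$.
\end{enumerate}
\end{fact}

We record two immediate observations. First, for nets,
\begin{equation}\label{e:pair}
z_\alpha\to z,\quad z_\alpha^*\wto z^*,\quad
\limsup_\alpha\|z_\alpha^*\|<+\infty
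\quad\Longrightarrow\quad
\scal{z_\alpha}{z_\alpha^*}\to\scal{z}{z^*},
\end{equation}
because $|\scal{z_\alpha-z}{z^*_\alpha}|\le\|z_\alpha-z\|\,\|z_\alpha^*\|$.
Second, for a maximally monotone $A$ the definition gives
\begin{equation}\label{e:max}
Ax=\{x^*\in X^*\mid\scal{a-x}{x^*}\le\scal{a-x}{a^*},\
\forall(a,a^*)\in\gra A\}.
\end{equation}
Thus $Ax$ is convex and weak$^*$ closed, and
$N_{\overline{\dom A}}(x)+Ax\subseteq Ax$.

\section{A local boundedness estimate}\label{s:loc}

Near an arbitrary point, a monotone operator may be unbounded. The next lemma
says that a lower bound in one inward direction is enough to bound its norm.
It is a variant of \cite[Fact~3.1]{BY}, which originates in \cite{Yao}. The
convex function in the proof is the device used by Borwein and Fitzpatrick
\cite{BF} to establish local boundedness.

\begin{lemma}[Basic estimate]\label{l:est}
Let $A\colon X\To X^*$ be monotone, $x\in X$ and $u\in\inte\dom A$. Then there
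are $r,M>0$ such that
\begin{equation}\label{e:est}
r\|z^*\|+\scal{w-x}{z^*}\le M,\quad
\forall z^*\in A(B_r(x)),\ \forall w\in B_r(u).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A(B_1(x))\ne\varnothing$. The function
\[
f(a):=\sup\{\scal{a-z}{z^*}\mid z\in B_1(x),\ z^*\in Az\}
\]
is convex and lower semicontinuous. It is finite on $\dom A$, since
monotonicity gives $f(a)\le(\|a-x\|+1)\|a^*\|$ for $a^*\in Aa$. By
Fact~\ref{f:Baire}(i), $f\le M$ on $B_{3r}(u)$ for some $M>0$ and $0<r\le1$.
If $z\in B_r(x)$, $z^*\in Az$, $w\in B_r(u)$ and $b\in B_X$, then
$a:=w+(z-x)+rb$ lies in $B_{3r}(u)$, so
\[
\scal{w-x+rb}{z^*}=\scal{a-z}{z^*}\le M.
\]
Now take the supremum over $b$.
\end{proof}

The first consequence is due to Voisei \cite{Voisei}; see also
\cite[Corollary~3.4]{BY}.

\begin{corollary}[Closed graph]\label{c:closed}
Let $A\colon X\To X^*$ be maximally monotone with
$\inte\dom A\ne\varnothing$. Then $\gra A$ is norm $\times$ weak$^*$ closed.
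\end{corollary}

\begin{proof}
Let $(z_\alpha,z_\alpha^*)$ be a net in $\gra A$ with $z_\alpha\to x$ and
$z_\alpha^*\wto x^*$, and fix $u\in\inte\dom A$. By \eqref{e:est}, eventually
$r\|z_\alpha^*\|\le M-\scal{u-x}{z_\alpha^*}$, and the right side converges.
So for each $(a,a^*)\in\gra A$, \eqref{e:pair} lets us pass to the limit in
$\scal{z_\alpha-a}{z_\alpha^*-a^*}\ge0$. By \eqref{e:max}, $x^*\in Ax$.
\end{proof}

The second consequence is a classical theorem, which \cite{BY} and \cite{NK}
use without proof. A reader who knows it can go on to Section~\ref{s:main}.
We include a proof, in the spirit of the Hahn--Banach arguments of Simons
\cite{Simons} and Borwein \cite{Bor}, to show that it conceals no difficulty.

\begin{fact}[Rockafellar]\label{f:Rock}
\emph{(See \cite[Theorem~1]{Rock69} or \cite[Theorem~1.9]{Phelps}.)}
Let $A\colon X\To X^*$ be maximally monotone with
$D:=\inte\dom A\ne\varnothing$. Then $D$ is convex and
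$\overline D=\overline{\dom A}$.
\end{fact}

\begin{proof}
It is enough to show that each $x\in\inte\conv\dom A$ lies in $\dom A$, for
then $D$ is the interior of the convex set $\conv\dom A$ and hence is dense in
it. Translate so that $x=0$, and define, using finite sums,
\[
q(h):=\inf\Big\{\sum_i\lambda_i\scal{a_i}{a_i^*}\ \Big|\
\lambda_i>0,\ (a_i,a_i^*)\in\gra A,\ \sum_i\lambda_ia_i=h\Big\}.
\]
Every $h\in X$ has such a representation. For a representation of $h=0$,
\[
\Big(\sum_j\lambda_j\Big)\sum_i\lambda_i\scal{a_i}{a_i^*}
=\tfrac12\sum_{i,j}\lambda_i\lambda_j\scal{a_i-a_j}{a_i^*-a_j^*}\ge0 .
\]
Joining representations of $h$ and $-h$ therefore shows that $q(h)>-\infty$.
So $q$ is real-valued, and it is clearly sublinear. By Fact~\ref{f:HB}(i),
some linear $\ell$ satisfies $\ell(a)\le q(a)\le\scal{a}{a^*}$ for all
$(a,a^*)\in\gra A$. Lemma~\ref{l:est}, with $x=u=w$ a point of $D$, shows that
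$A$ is bounded on a ball in $D$. Hence $\ell$ is bounded above on that ball,
so $\ell\in X^*$, and $\ell\in A0$ by \eqref{e:max}.
\end{proof}

\section{The structure formula}\label{s:main}

The decomposition of an element of $Ax$ will come from the following special
case of the sandwich theorem of convex analysis (see \cite{BV}). It is the
standard separation argument behind the Moreau--Rockafellar sum rule.

\begin{proposition}[Sandwich]\label{p:sand}
Let $U\subseteq X$ be nonempty, open and convex, and let $F\subseteq X^*$
satisfy $0\le\sup\scal{u}{F}<+\infty$ for every $u\in U$. Then there is
$y^*\in\wcl{\conv F}$ such that $\scal{u}{y^*}\ge0$ for every $u\in U$.
\end{proposition}

\begin{proof}
Put $\sigma:=\sup\scal{\cdot}{F}$. The convex cone
$E:=\{(h,t)\in X\times\RR\mid\sigma(h)\le t\}$ contains the origin and misses
the open convex set $U\times\left]-\infty,0\right[$. By Fact~\ref{f:HB}(ii)
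there is $(y^*,\lambda)\in X^*\times\RR$ with
\[
\scal{h}{y^*}-\lambda t\le0<\scal{u}{y^*}-\lambda s,\quad
\forall(h,t)\in E,\ \forall u\in U,\ \forall s<0.
\]
The choice $(h,t)=(u,\sigma(u))$, $s=-1$ gives $\lambda(\sigma(u)+1)>0$, so we
may rescale to $\lambda=1$. The left inequality now says that $y^*\le\sigma$,
whence $y^*\in\wcl{\conv F}$ by Fact~\ref{f:HB}(iii). Letting $s\to0^-$ in the
right one finishes the proof.
\end{proof}

\begin{theorem}[Borwein--Yao]\label{t:main}
Let $A\colon X\To X^*$ be maximally monotone with
$\inte\dom A\ne\varnothing$, and let $S$ be a dense subset of $\inte\dom A$.
Then
\[
Ax=N_{\overline{\dom A}}(x)+\wcl{\conv A_S(x)}
=\rec A(x)+\wcl{\conv A_S(x)},\quad\forall x\in X.
\]
\end{theorem}

\begin{proof}
Write $D:=\inte\dom A$, $N:=N_{\overline{\dom A}}$ and
$K(x):=\wcl{\conv A_S(x)}$. Corollary~\ref{c:closed} and \eqref{e:max} give
$K(x)\subseteq Ax$ and $N(x)+K(x)\subseteq Ax$. In particular, all three sets
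in the theorem are empty if $x\notin\dom A$. So let $x\in\dom A$ and
$x^*\in Ax$.

\emph{Step 1: $x^*\in N(x)+K(x)$.} After translating $\gra A$ by $-(x,x^*)$
and $S$ by $-x$, we have $(x,x^*)=(0,0)$. Fix $u\in D$. By
Fact~\ref{f:Rock}, the set $\overline S=\overline{\dom A}$ is convex, so it
contains $u/n$ for every $n\ge1$. Choose $z_n\in S$ with
$\|z_n-u/n\|\le1/n^2$, and any $z_n^*\in Az_n$. Then
\[
z_n\to0,\qquad nz_n\to u,\qquad \scal{nz_n}{z_n^*}\ge0,
\]
the last because $(0,0)\in\gra A$. For large $n$, \eqref{e:est} with $w=nz_n$
gives $r\|z_n^*\|\le M$. By Fact~\ref{f:BA}, a subnet of $(z_n^*)$ converges
weak$^*$ to some $z^*$. Then $z^*\in A_S(0)$, and $\scal{u}{z^*}\ge0$ by
\eqref{e:pair}. Since $A_S(0)\subseteq A0$, any $u^*\in Au$ now gives
\[
0\le\sup\scal{u}{A_S(0)}\le\scal{u}{u^*}<+\infty .
\]
This holds for every $u$ in the open convex set $D$. By
Proposition~\ref{p:sand}, some $y^*\in K(0)$ is nonnegative on $D$, and hence
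on $\overline D=\overline{\dom A}$. That is, $-y^*\in N(0)$, and so
$0=-y^*+y^*\in N(0)+K(0)$.

\emph{Step 2: $N(x)=\rec A(x)$.} This is the routine verification of
\cite[Proposition~4.6]{BY}. If $v^*\in N(x)$, then $x^*+nv^*\in Ax$ and
$\frac1n(x^*+nv^*)\to v^*$, so $v^*\in\rec A(x)$. Conversely, let
$t_n\to0^+$, $(a_n,a_n^*)\in\gra A$, $a_n\to x$ and $t_na_n^*\wto v^*$. For
$(a,a^*)\in\gra A$, Fact~\ref{f:Baire}(ii) and \eqref{e:pair} allow us to pass
to the limit in $\scal{a-a_n}{t_na_n^*-t_na^*}\le0$. We obtain
$\scal{a-x}{v^*}\le0$, so $v^*\in N(x)$.
\end{proof}

\begin{remark}
The idea of approaching $x$ through $S$ along an inward direction is taken from
\cite[Proposition~4.2]{BY}. There it serves to compute the support function of
$Ax$, whereas here only a sign is needed. The proof in \cite{BY} also contains
three separate boundedness arguments: Lemma~3.2, Theorem~3.3, and the second
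half of the proof of Theorem~4.7. Each of the first two is replaced here by one
substitution in \eqref{e:est}. The third, along with
\cite[Fact~2.6 and Proposition~4.1]{BY}, is made unnecessary by
Proposition~\ref{p:sand}. \qede
\end{remark}

\section{Final applications}\label{s:app}

Step~1 uses one arbitrary value of $A$ at each point of a sequence. It
therefore gives a version of \cite[Corollary~4.1]{NK} in every Banach space.

\begin{corollary}[Selections]
Let $A$ and $S$ be as in Theorem~\ref{t:main}, and let $T\colon S\to X^*$
satisfy $Tz\in Az$ for all $z\in S$. Let $L(x)$ consist of the weak$^*$ cluster
points of all bounded sequences $(Tz_n)$ with $z_n\in S$ and $z_n\to x$. Then
\[
Ax=N_{\overline{\dom A}}(x)+\wcl{\conv L(x)},\quad\forall x\in X.
\]
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ holds since $L(x)\subseteq A_S(x)$. For the other,
repeat Step~1 with $z_n^*:=Tz_n$ and with $L$ in place of $A_S$.
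\end{proof}

The basic estimate also gives the second structure theorem of
\cite[Theorem~4.12]{BY}. Its first assertion contains Cesari's property (Q),
which Voisei \cite{Voisei} established for these operators. For
$G\subseteq X$, put
\[
\widehat{A_G}(x):=\bigcap_{\varepsilon>0}
\wcl{\conv A\big(G\cap B_\varepsilon(x)\big)},
\qquad \widehat A:=\widehat{A_X}.
\]

\begin{corollary}[Second structure theorem]
Let $A$ and $S$ be as in Theorem~\ref{t:main}. Then $\widehat A=A$, and
$Ax=\rec A(x)+\widehat{A_S}(x)$ for all $x\in X$.
\end{corollary}

\begin{proof}
Clearly $Ax\subseteq\widehat A(x)$. Conversely, let $x^*\in\widehat A(x)$ and
$(a,a^*)\in\gra A$. Fix $u\in\inte\dom A$, take $r,M$ from Lemma~\ref{l:est},
and let $0<\varepsilon\le r$. For $z\in B_\varepsilon(x)$ and $z^*\in Az$,
monotonicity and \eqref{e:est} give
\[
\scal{a-x}{z^*-a^*}\le\scal{z-x}{z^*-a^*}
\le\varepsilon\Big(\frac{M-\scal{u-x}{z^*}}{r}+\|a^*\|\Big).
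\]
The two outer expressions are affine and weak$^*$ continuous in $z^*$, so the
inequality between them also holds at $z^*=x^*$. Letting $\varepsilon\to0^+$
and using \eqref{e:max}, we get $x^*\in Ax$.

Finally, $\widehat{A_S}(x)$ is convex, is weak$^*$ closed and contains
$A_S(x)$, so
\[
\wcl{\conv A_S(x)}\subseteq\widehat{A_S}(x)\subseteq\widehat A(x)=Ax .
\]
Add $\rec A(x)$ to each set. The first becomes $Ax$ by Theorem~\ref{t:main},
and the last stays inside $Ax$ by Step~2 and \eqref{e:max}.
\end{proof}

\end{document}
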